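\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tG}{\widetilde{\Gamma}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Lagrangians in $\CP^n$ without small holomorphic discs]{Lagrangians in $\CP^n$ without holomorphic discs of area at most $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give a line in $\CP^n$ area $1$, and let $n\geq 2$. We prove that a closed connected Lagrangian which, for some compatible almost complex structure, bounds no non-constant holomorphic disc of area at most $1/3$ is monotone of minimal Maslov number $n+1$, and hence is homotopy equivalent to $\RP^n$. This replaces the monotonicity and Maslov hypotheses in a theorem of Konstantinov and Smith by a single inequality, whose constant is optimal in every dimension. The proof uses a moduli space of holomorphic annuli and the involution which exchanges their boundary circles.
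\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and statement of results}

Let $n\geq2$, scale the Fubini--Study form $\omega$ on $\CP^n$ so that a line has area $1$, and let $L\subset\CP^n$ be a closed, connected Lagrangian submanifold. Konstantinov and Smith \cite[Theorem 1, Corollary 2]{KS} proved that if $L$ is monotone with minimal Maslov number $N_L=n+1$, then $\pi_1(L)\cong\Z/2$, the universal cover of $L$ is homeomorphic to $S^n$, and $L$ is homotopy equivalent to $\RP^n$.

For an $\omega$-compatible almost complex structure $J$, let $\hbar(L,J)\in(0,\infty]$ be the least area of a non-constant $J$-holomorphic disc with boundary on $L$. Under the hypotheses of \cite{KS} all disc areas lie in $\frac12\Z$, so $\hbar(L,J)\geq 1/2$ for every $J$. We show that a weak form of this one consequence is already enough.

\begin{thm}\label{main}
Let $L\subset\CP^n$, $n\geq 2$, be a closed, connected Lagrangian submanifold, and suppose that $\hbar(L,J)>1/3$ for some compatible $J$. Then $L$ is monotone with $N_L=n+1$. Its fundamental group is $\Z/2$ and its universal cover is homeomorphic to $S^n$.
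\end{thm}

Nothing is assumed about the Maslov class, the orientability or the fundamental group of $L$, and the areas of smooth discs are not assumed to form a discrete set. The inequality cannot be weakened to $\hbar(L,J)\geq1/3$ for any $n\geq2$: see Section~\ref{examples}.

Put the other way round, a Lagrangian which is not a homotopy $\RP^n$ bounds a non-constant $J$-holomorphic disc of area at most $1/3$ for every $J$. In particular, homotopy real projective spaces can be recognised from their area class.

\begin{cor}\label{equivalences}
For a closed, connected Lagrangian $L\subset\CP^n$, $n\geq2$, the following are equivalent:
\begin{enumerate}[(i)]
\item $L$ is homotopy equivalent to $\RP^n$;
\item every smooth disc with boundary on $L$ has area in $\frac12\Z$;
\item no smooth disc with boundary on $L$ has area in $(0,1/3]$;
\item $\hbar(L,J)>1/3$ for some compatible $J$;
\item $L$ is monotone with $N_L=n+1$.
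\end{enumerate}
\end{cor}

\begin{proof}
If $\pi_1(L)\cong\Z/2$ then twice any disc class comes from $H_2(\CP^n;\Z)$, so (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (iv). Theorem~\ref{main} leads from (iv) to (v), and \cite[Corollary 2]{KS} from (v) to (i).
\end{proof}

There is also a consequence for the standard contact sphere $S^{2n+1}$, whose Reeb flow we normalise to have period $1$.

\begin{cor}
Let $\Lambda\subset S^{2n+1}$, $n\geq2$, be a closed, connected Legendrian with $\Lambda=-\Lambda$ and with no Reeb chord of length less than $1/2$. Then $\Lambda$ is homeomorphic to $S^n$.
\end{cor}

\begin{proof}
The Hopf map embeds $\Lambda/{\pm1}$ as a Lagrangian $L\subset \CP^n$, over which the Hopf bundle has holonomy $\pm1$. So $L$ satisfies (ii), and its connected double cover $\Lambda$ is its universal cover.
\end{proof}

Finally, the Maslov hypothesis can be dropped from \cite[Corollary 4]{KS}.

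\begin{cor}\label{nearby}
For $n\geq 2$, every closed, connected, exact Lagrangian in $T^*\RP^n$ is homotopy equivalent to $\RP^n$.
\end{cor}

\begin{proof}
Shrink the Lagrangian into a Weinstein neighbourhood $V$ of $\RP^n\subset\CP^n$. By exactness, the area of a disc depends only on its class in $H_2(\CP^n,V)\cong H_2(\CP^n,\RP^n)$, and so lies in $\frac12\Z$.
\end{proof}

Corollary~\ref{nearby} is not new, being a case of the theorem of Abouzaid and Kragh \cite{AbNearby,Kragh}, but the route to it is different.

\subsection{Relation to previous works}

The theorem of \cite{KS} built on results of Seidel \cite{Seidel}, Biran--Cieliebak \cite{BiranCieliebak}, Biran \cite{Biran}, Biran--Cornea \cite{BiranCornea} and Damian \cite{Damian} about Lagrangians resembling $\RP^n$. These use monotone Floer theory. They either assume monotonicity or deduce it from a torsion condition on $H_1(L;\Z)$, and they extract information from the Maslov grading. In Theorem~\ref{main} neither is available at the outset. We prove that $L$ is monotone, that $\pi_1(L)\cong\Z/2$ and that $N_L=n+1$, and we appeal to \cite{KS} only at the end, to identify the universal cover. We do not address the diffeomorphism or isotopy type of $L$.

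For non-monotone Lagrangians, Ziltener \cite{Ziltener} showed that the disc areas cannot all be integers. Cieliebak and Mohnke \cite[Theorem 1.1]{CM} found a smooth disc of area in $(0,1/(n+1)]$ whenever $L$ admits a metric of non-positive curvature, by breaking a line into $n+1$ pieces. For $n=2$ their result gives the equivalence of (i) and (iii) above. In higher dimensions the curvature hypothesis is a strong restriction, and Theorem~\ref{main} supplies the optimal bound that holds without it.

Several ingredients of our proof come from earlier work. The quantity $\hbar$ is that of Chekanov \cite{Chekanov}, and the circle bundle over $L$ is that of \cite{BiranCieliebak,Biran}. Comparing annuli of large and small modulus is the idea behind the Cardy relation, as used by Abouzaid \cite{AbGeneration}. The cup product argument in Section~\ref{degrees} is classical Lusternik--Schnirelmann theory, with local coefficients as in Berstein \cite{Berstein}. The cobordism in Section~\ref{order} is a projective version of the one used by Gromov \cite{Gromov} and Fukaya \cite{Fukaya} in $\C^n$.

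\subsection{Idea of proof}

Let $\Gamma\to L$ be the restriction of the Hopf bundle. Consider holomorphic annuli of area $1$ whose boundary loops are contractible in $L$, with a marked point on each boundary circle. Parallel transport from one marked point to the other, starting at a fixed point of $\Gamma$, defines an evaluation map to $\Gamma$. We prevent disc bubbling by bounding the area in a collar of each boundary circle, and we prescribe the area in one collar exactly.

For annuli of large modulus the evaluation map then has odd degree, because there is one line through two points. As the modulus decreases, the degree can change through annuli which carry substantial area in both collars. Exchanging the two boundary circles pairs these up, so the degree is still odd for very thin annuli.

Now cut a thin annulus into three sectors. One of them has area at most $1/3$, which is too little to form a disc, so the annulus stays close to $L$ as one crosses that sector. This gives a cover of the moduli space by three open sets which forces triple cup products on $\Gamma$ to vanish. It follows that $\pi_1(L)$ is finite and that the universal cover is a $\Z/2$-homology sphere. In particular $L$ is monotone, and a count of lines breaking into two discs then determines $\pi_1(L)$.

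\subsection{Structure of the paper}

Section~\ref{soft} contains the topological lemmas. Section~\ref{review} lists the facts about holomorphic curves that we use, and gives the examples showing that $1/3$ is optimal. Theorem~\ref{main} is proved in Section~\ref{proof}.

\section{Soft concepts}\label{soft}

Write $X=\CP^n$ and $G=\pi_1(L)$, and let $\tL$ be the universal cover of $L$. Coefficients are in $\Z/2$ unless indicated. Local systems are systems of $\Z/2$-vector spaces, possibly of infinite rank.

\subsection{The circle bundle}\label{bundle}

Let $\rho\colon S^{2n+1}\to X$ be the Hopf map, viewed as a principal $\R/\Z$-bundle with a connection form $\alpha$ satisfying $d\alpha=\rho^*\omega$. For $p,x\in X$ let $T(p,x)$ be the circle of equivariant maps $\rho^{-1}(p)\to\rho^{-1}(x)$. Parallel transport along a path from $p$ to $x$ is an element of $T(p,x)$.

Put $\Gamma=\rho^{-1}(L)$. The connection on $\Gamma\to L$ is flat, so the pullback of $\Gamma$ to $\tL$ is $\tL\times\R/\Z$, and the universal cover of $\Gamma$ is $\tG=\tL\times\R$. By capping off in $L$ we also see that
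\begin{equation}\label{integral}
\text{a disc whose boundary is a contractible loop in $L$ has integer area.}
\end{equation}

Suppose for the rest of this subsection that $G$ is finite. Every class in $H_2(X,L;\Z)$ then has a non-zero multiple coming from $H_2(X;\Z)$, so its Maslov index is $2(n+1)$ times its area. Thus $L$ is monotone. Let $K$ be the kernel of the holonomy $G\to\R/\Z$, and $k$ the order of its image. The disc areas, which are also the periods of $\alpha|_\Gamma$, form the group $\frac1k\Z$. Hence
\begin{equation}\label{numbers}
|G|=k|K|\qquad\text{and}\qquad N_L=2(n+1)/k.
\end{equation}
Integrating $k\alpha$ gives a fibration $\Gamma\to\R/\Z$ whose fibres are the horizontal leaves, each diffeomorphic to $\tL/K$.

\begin{lem}\label{divisibility}
Suppose that $G$ is finite. Let $S=\Z/2$, or let $S=\Z$ and assume that $L$ is oriented. Let $s$ lie in the image of $H_n(\tG;S)\to H_n(\Gamma;S)$, and let $\lambda$ be a loop in $\Gamma$ with $\int_\lambda\alpha=1/2$. Then $k$ is even, and the intersection number $s\cdot\lambda\in S$ is a multiple of $|K|k/2$.
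\end{lem}

\begin{proof}
The loop $\lambda$ winds $k/2$ times around the base of the fibration. The generator $[\tL]$ of $H_n(\tG;S)$ maps to $|K|$ times the class of a fibre.
\end{proof}

\subsection{Degrees and cup products}\label{degrees}

We no longer assume that $G$ is finite.

\begin{lem}\label{parity}
Let $f\colon M\to W$ be a proper map between manifolds without boundary of equal dimension, with $W$ connected. Suppose that $f$ intertwines a free involution of $M$ with an involution of $W$ that has a fixed point $w$. Then $f$ has even degree.
\end{lem}

\begin{proof}
Both $f$ and $w$ define sections of the bundle $(M\times W)/(\Z/2)\to M/(\Z/2)$. Make the first transverse to the second by a compactly supported homotopy. Then $w$ is a regular value of $f$, and $f^{-1}(w)$ is a finite set with a free involution.
\end{proof}

\begin{lem}\label{category}
Let $B\subset L$ be a contractible open neighbourhood of a point $x_0$. Let $e\colon C\to\Gamma$ be a map from an $(n+1)$-manifold without boundary which is proper and of odd degree over $\Gamma\setminus\rho^{-1}(x_0)$. Suppose that
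\[
C=(\rho\circ e)^{-1}(B)\cup C_1\cup C_2,
\]
where $C_1$ and $C_2$ are open sets on which $e$ is null-homotopic. Then $G$ is finite and $\tL$ is a $\Z/2$-homology sphere.
\end{lem}

\begin{proof}
Let $a\in H^*(L;M_0)$, $b_1\in H^*(\Gamma;M_1)$ and $b_2\in H^*(\Gamma;M_2)$ be classes with local coefficients, of positive degrees adding up to $n+1$. We first show that
\begin{equation}\label{triple}
\langle\rho^*a\smile b_1\smile b_2,[\Gamma]\rangle=0
\end{equation}
for any pairing $\rho^*M_0\otimes M_1\otimes M_2\to\Z/2$. Put $N=\rho^{-1}(B)$. The class $a$ lifts to $H^*(L,B;M_0)$, so the product lifts to a class $w\in H^{n+1}(\Gamma,N)$. Each $e^*b_j$ vanishes on $C_j$, so $e^*w$ comes from $H^{n+1}(C,e^{-1}(N)\cup C_1\cup C_2)=0$. The complement of $e^{-1}(N)$ in $C$ is compact. Since the degree is odd, $e$ sends the fundamental class in $H_{n+1}(C,e^{-1}(N))$ to the one in $H_{n+1}(\Gamma,N)$. This proves \eqref{triple}.

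Next let $\nu\colon\tG\to\Gamma$ be the covering map, and let $b\in H^j(\Gamma;M)$ satisfy $\nu^*b=0$, with $2\leq j\leq n$. Consider the exact sequence $0\to M\to\nu_*\nu^*M\to M'\to0$. Its first arrow induces $\nu^*$ in cohomology, so $b$ is the coboundary of a class in $H^{j-1}(\Gamma;M')$. This coboundary is cup product with the extension class in $H^1(\Gamma;\Hom(M',M))$. Thus $b$ is a product of two classes of positive degree, and \eqref{triple} gives
\begin{equation}\label{double}
\langle\rho^*a\smile b,[\Gamma]\rangle=0
\end{equation}
for every $a$ of degree $n+1-j$ and every pairing of the coefficients.

Suppose that $0\neq z\in H_i(\tL)$ with $0<i<n$. Let $M$ be the local system $(\Z/2)[G]$ on $L$, so that $H_*(L;M)=H_*(\tL)$ and $H_*(\Gamma;\rho^*M)=H_*(\tL\times\R/\Z)$. Choose $a\in H^i(L;M^\vee)$ with $\langle a,z\rangle=1$, and let $b\in H^{n+1-i}(\Gamma;\rho^*M)$ be Poincar\'e dual to $z\times\{0\}$. The value of $\nu^*b$ on a cycle in $\tG$ records the intersection numbers, in $\tL\times\R/\Z$, of the image of that cycle with the $G$-translates of $z\times\{0\}$. Each translate lies in a slice $\tL\times\{t\}$, and the cycle can be moved into any other slice. So $\nu^*b=0$. But $\langle\rho^*a\smile b,[\Gamma]\rangle=\langle a,z\rangle=1$, contradicting \eqref{double}. Hence $H_i(\tL)=0$ for $0<i<n$.

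Finally suppose that $G$ is infinite. Then $H_n(\tL)=0$ as well, so $\tG$ is acyclic and $\nu^*$ kills every class of positive degree. The augmentation $(\Z/2)[G]\to\Z/2$ does not split, so it defines a non-zero class $a\in H^1(L;M_0)$, where $M_0$ is its kernel. Since $\pi_1(\Gamma)\to G$ is onto, $\rho^*a\neq0$. By Poincar\'e duality $\rho^*a$ pairs non-trivially with some $b\in H^n(\Gamma;\rho^*M_0^\vee)$. As $n\geq2$, this again contradicts \eqref{double}.
\end{proof}

\section{Holomorphic curve review}\label{review}

\subsection{Standard facts}

All almost complex structures are $\omega$-compatible, and all curves have boundary on $L$. Fix $J$. A \emph{family} on a compact Riemann surface $\Sigma$ is a domain-dependent almost complex structure $(J_z)_{z\in\Sigma}$ which equals $J$ for $z$ near $\partial\Sigma$. We use the following facts; see \cite{MS,FOOO,Liu} for (F1)--(F3). No virtual techniques are needed.

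\begin{enumerate}[(F1)]
\item \emph{Compactness.} A sequence of holomorphic maps of bounded area has a subsequence converging to a stable map, without loss of area. This includes annuli whose modulus tends to infinity, for which the domain degenerates to two discs joined at their centres. The maps decay exponentially along the necks that form. Hence arcs running straight through the necks contribute nothing to the limit of parallel transport.
\item \emph{Transversality.} Simple $J$-discs and $J$-spheres are regular for generic $J$. All non-constant holomorphic maps from $\Sigma$ are regular for a generic family, and those of Maslov index $\mu$ form a manifold of dimension $n\chi(\Sigma)+\mu$. In both cases prescribed constraints at distinct marked points can be made transverse.
\item \emph{Gluing.} Consider a nodal curve whose components are regular and whose matching and point conditions are transverse. Nearby curves are parametrised by the deformations of the nodal curve together with gluing parameters, which are complex for an interior node and non-negative real for a boundary node.
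\item \emph{Decomposition} \cite{Lazzarini}. The class of a non-constant $J$-disc is a sum of classes of simple $J$-discs. If the disc is not simple then there are at least two summands, counted with multiplicity. So non-constant discs of area less than $2\hbar(L,J)$ are simple.
\item \emph{Orientations} \cite[Chapter 8]{FOOO}. Suppose that $L$ is oriented and relatively spin, the latter meaning that $w_2(L)$ extends to $X$. Then the moduli spaces of discs can be oriented compatibly with gluing, up to signs depending only on the classes involved.
\end{enumerate}

\subsection{Lines as limits of discs}\label{linesection}

Let $x\in L$ and $p\in X\setminus\{x\}$. Call a $J$-sphere of area $1$ a \emph{line}. For generic $J$ there are finitely many lines through $p$ and $x$, all cut out transversely, and their signed count is $1$.

Choose a generic family on the unit disc $D$ which also equals $J$ near $0$. Let $\cN(p,x)$ be the space of holomorphic discs $u$ of area $1$ and Maslov index $2n+2$ with $u(0)=p$ and $u(1)=x$. It is a manifold of dimension $n+(2n+2)-2n-n=2$. Parallel transport along $u|_{[0,1]}$ defines a map
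\[
\theta\colon\cN(p,x)\to T(p,x).
\]

\begin{lem}\label{lines}
Each line through $p$ and $x$, attached to the centre of the constant disc at $x$, gives a puncture of $\cN(p,x)$ around which $\theta$ has winding number $\pm1$. The number of these punctures is odd. In the situation of \textup{(F5)}, their winding numbers add up to $\pm1$.
\end{lem}

\begin{proof}
By the energy identity, the linearised operator at the constant disc has only constants in its kernel. Its index is $n$, so it is surjective, and the condition $u(1)=x$ is transverse. Parametrise the line as $v\colon\C\cup\{\infty\}\to X$, with $v(0)=p$ and $v(\infty)=x$. By (F3) the nearby elements of $\cN(p,x)$ are maps $u_\lambda$ approximating $z\mapsto v(z/\lambda)$, for small $\lambda\in\C\setminus\{0\}$. So $\theta(u_\lambda)$ approximates parallel transport along the image under $v$ of the ray of argument $-\arg\lambda$. As $\lambda$ goes once around $0$ these rays sweep out area $1$, so the transport winds once. The remaining statements follow because the signed count of lines is $1$.
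\end{proof}

\subsection{Examples of area $1/3$}\label{examples}

Identify $\CP^n\setminus\CP^{n-1}$ with the ball $\{\pi|z|^2<1\}\subset\C^n$. It contains Polterovich's Lagrangian \cite{Polterovich}
\[
W=\{e^{it}y: t\in\R,\ y\in\R^n,\ \pi|y|^2=2/3\}\cong(S^1\times S^{n-1})/{\pm1}.
\]
Consider the loop in $W$ which lets $t$ run from $0$ to $\pi$ and then returns through the real sphere. It has action $1/3$. It generates $H_1(W;\Z)$, together with the real circle when $n=2$, and that circle has action $0$. So the areas of discs in $\CP^n$ with boundary on $W$ form the group $\frac13\Z$, and $\hbar(W,J)\geq1/3$ for all $J$. Since $\pi_1(W)$ is infinite, Theorem~\ref{main} is optimal for every $n\geq2$.

In some dimensions there are also monotone examples with area group $\frac13\Z$, such as the Clifford torus in $\CP^2$ and $\mathrm{SU}(3)/(\Z/3)\subset\CP^8$; see \cite{Iriyeh}. We do not classify the Lagrangians at this threshold.

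\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Preliminaries}

Assume from now on that $\hbar(L,J)>1/3$. Fix distinct points $x,x'\in L$ and a point $p\in X\setminus L$. By (F1) our assumption is open in $J$, so we may suppose that $J$ is generic in the sense of (F2), with constraints at these points.

Fix a metric on $X$ and a Weinstein neighbourhood $U$ of $L$. Choose $\delta>0$ such that $U$ contains the $\delta$-neighbourhood of $L$, and such that each $\delta$-ball centred on $L$ meets $L$ within a contractible open subset of $L$. Call a path \emph{short} if its image has diameter less than $\delta$.

Let $\Sigma_r=[0,r]\times\R/\Z$, with complex coordinate $s+it$. The \emph{cross-cut} of a map $u\colon\Sigma_r\to X$ at $t$ is the path $s\mapsto u(s,t)$.

\begin{lem}\label{sector}
There exists $\eps>0$ with the following property. If $u\colon\Sigma_\eps\to X$ is $J$-holomorphic and has area at most $1/3$ on the sector $[0,\eps]\times[t-\frac16,t+\frac16]$, then its cross-cut at $t$ is short.
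\end{lem}

\begin{proof}
Otherwise take counterexamples with $\eps_j\to0$, and rescale their sectors to $[0,1]\times[-1/(6\eps_j),1/(6\eps_j)]$. Every non-constant $J$-disc or $J$-sphere has area greater than $1/3$, so there is no bubbling. A subsequence converges on compact sets to a $J$-holomorphic strip of area at most $1/3$, whose central cross-cut has diameter at least $\delta$. Removing the singularities at its ends gives a non-constant disc of area at most $1/3$, a contradiction.
\end{proof}

Fix this $\eps$. The holomorphic involution $\iota(s,t)=(r-s,-t)$ of $\Sigma_r$ exchanges the boundary circles. Call a family \emph{symmetric} if $J_{\iota(z)}=J_z$. Given $r\geq\eps$ and a symmetric family, let $\cA_r$ be the space of holomorphic maps $u\colon\Sigma_r\to X$ of area $1$ whose two boundary loops are contractible in $L$. Capping off these loops in $L$ gives the class of a line, so the Maslov index is $2n+2$.

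\begin{lem}\label{free}
The involution $u\mapsto u\circ\iota$ of $\cA_r$ is free. For a generic symmetric family, $\cA_r$ is regular of dimension $2n+2$. Likewise the parametrised moduli space is regular for a generic path of symmetric families.
\end{lem}

\begin{proof}
If $u=u\circ\iota$, then $u$ descends to a map of the disc $\Sigma_r/\iota$ with area $1/2$ and contractible boundary. This contradicts \eqref{integral}.

So $u$ and $u\circ\iota$ are different solutions of the same equation, and by unique continuation they agree on no open set. Hence $du(z)\neq0$ and $u(z)\neq u(\iota(z))$ for $z$ in a dense open set. For such $z$, take a variation of the family supported near $(z,u(z))$ and symmetrise it. The result affects the equation for $u$ only near $z$. The usual proof of (F2) therefore works within symmetric families.
\end{proof}

Let $Q$ be the circle bundle over $L\times L$ with fibres $T(x_0,x_1)$, and let $Q^\circ$ be the part where $x_0\neq x_1$. Both are connected manifolds of dimension $2n+1$, since $n\geq2$. Parallel transport along the cross-cut at $0$ defines a map $E\colon\cA_r\to Q$.

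Let $\eta\in(0,\eps/2)$, to be fixed in Lemma~\ref{thin}. Choose a smooth function $\beta\colon[0,\infty)\to[0,1]$ which equals $1$ near $0$ and is supported in $[0,\eta)$. The areas in the two collars are measured by
\[
F_0(u)=\int_{\Sigma_r}\beta(s)\,u^*\omega\qquad\text{and}\qquad F_1(u)=\int_{\Sigma_r}\beta(r-s)\,u^*\omega.
\]
The involution exchanges $F_0$ with $F_1$, and replaces $E(u)$ by its inverse.

\begin{lem}\label{compact}
Let $u_j\in\cA_{r_j}$, where $r_j\to r<\infty$ and the families converge. Suppose that $F_0(u_j)\leq1/4$ and $F_1(u_j)\leq1/4$. After passing to a subsequence, one of the following holds:
\begin{enumerate}[(a)]
\item $u_j$ converges smoothly to an element of $\cA_r$;
\item $u_j(0,0)$ and $u_j(r_j,0)$ have the same limit, and one of $F_0(u_j)$ and $F_1(u_j)$ tends to $0$.
\end{enumerate}
\end{lem}

\begin{proof}
A bubble at a boundary point would contribute more than $1/3$ to the limit of $F_0$ or $F_1$, so there is none. A sphere bubble at an interior point takes up all of the area. In that case the principal component is constant, and the area concentrates at one point, which cannot lie in both collars. This gives (b). If there is no bubbling we get (a).
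\end{proof}

Put $I=(1/8,1/4)$, and call $u$ \emph{balanced} if $F_0(u)$ and $F_1(u)$ both lie in the closed interval $\bar I$. Suppose that $\cA_r$ is regular and has no balanced elements. Then by Lemma~\ref{compact} the map
\[
\Psi_r=(F_1,E)\colon\{u\in\cA_r: F_0(u)<1/8,\ F_1(u)\in I,\ E(u)\in Q^\circ\}\longrightarrow I\times Q^\circ
\]
is proper. Its source and target have dimension $2n+2$, so it has a degree in $\Z/2$.

\subsection{The main argument}

We study $\Psi_r$ for $r=\eps$ and for large $r$, and then compare the two.

\begin{lem}\label{thin}
We can choose $\eta$, and then a regular symmetric family on $\Sigma_\eps$, such that:
\begin{enumerate}[(a)]
\item $\cA_\eps$ has no balanced elements;
\item if $u\in\cA_\eps$ has $F_0(u),F_1(u)\leq1/4$, and $u(0,0)$ and $u(\eps,0)$ are at distance at least $\delta$, then the cross-cut of $u$ at $1/3$ or at $2/3$ is short.
\end{enumerate}
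\end{lem}

\begin{proof}
By Lemma~\ref{compact} both properties survive a small perturbation of the family, so it is enough to prove them for the constant family $J$.

For (b), one of the three sectors centred at $t=0$, $1/3$ and $2/3$ has area at most $1/3$. The corresponding cross-cut is short by Lemma~\ref{sector}, and by assumption it is not the one at $0$.

If (a) fails for all $\eta$, take balanced annuli $u_j$ for a sequence $\eta_j\to0$. An area of at least $1/8$ concentrates along each boundary circle, so the Gromov limit has non-constant bubbles attached to both circles. Its principal component therefore has area less than $1/3$. By Lemma~\ref{sector} all of its cross-cuts are short, so it lies in $U$. Since $L$ is exact in $U$, it has area $0$ and is constant.

The bubbles along the circle $s=0$ now combine to form a disc whose boundary is homotopic in $L$ to the loop $u_j(0,\cdot)$, and so is contractible. By \eqref{integral} their total area is an integer. But this area is positive, and it is less than $1$ because there is a bubble on the other circle. This is a contradiction.
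\end{proof}

\begin{lem}\label{thick}
For large $R$ there is a regular symmetric family on $\Sigma_R$ such that $\cA_R$ has no balanced elements and $\Psi_R$ has odd degree.
\end{lem}

\begin{proof}
Take a family on $D$ as in Section~\ref{linesection}, and let $\cN_0\subset\cN(x',x)$ be the open and closed subset of discs whose boundary is contractible in $L$. On it define
\[
F(u)=\int_D\beta\Big(-\frac{\log|z|}{2\pi}\Big)\,u^*\omega,
\]
and let $c\in I$ be a regular value. No boundary bubbling occurs in $\{F\leq c\}$. If a sphere bubbles off, then the principal component is the constant disc at $x$. As $x'\neq x$, the sphere must then sit at $0$ and be a line through $x'$ and $x$.

Thus $\{F\leq c\}$ is a compact surface with boundary $\{F=c\}$, with the punctures of Lemma~\ref{lines} removed. That lemma shows that $\theta$ has odd degree on $\{F=c\}$. So for generic $q\in T(x',x)$ the set
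\[
Z=\{u\in\cN_0:F(u)=c,\ \theta(u)=q\}
\]
is cut out transversely and has an odd number of elements.

For large $r$, transfer the family on $D$ to the half $s\geq r/2$ of $\Sigma_r$ using $z=e^{2\pi(s-r+it)}$, and extend it symmetrically. Consider $u_j\in\cA_{r_j}$ with $r_j\to\infty$, $F_0(u_j)\leq1/4$ and $F_1(u_j)\in\bar I$. Again there is no boundary bubbling. A subsequence converges to a configuration of two discs with contractible boundaries, and possibly some spheres. By \eqref{integral} all components have integer area, so exactly one is non-constant. Since $F_1(u_j)\geq1/8$, this is either the disc at the end $s=r$ or a sphere attached in its collar. In both cases $F_0(u_j)\to0$. Hence $\cA_r$ has no balanced elements when $r$ is large.

Suppose in addition that $\Psi_{r_j}(u_j)=(c,q)$. Since $x'\neq x$, the two discs cannot both be constant. The limit is then an element of $Z$, with the constant disc at $x'$ attached to its centre.

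Conversely, each such nodal curve is regular. Its deformations form a $(2n+2)$-manifold, consisting of discs with centre on $L$, on which $(F,\theta)$ is a local diffeomorphism to $I\times Q^\circ$. For large $R$, gluing identifies a neighbourhood in this manifold with a regular open subset of $\cA_R$, and under this identification $\Psi_R$ converges uniformly to $(F,\theta)$ as $R\to\infty$. So each element of $Z$ contributes $1$ to the degree of $\Psi_R$ at $(c,q)$, and by the previous paragraph nothing else contributes.

Finally, make a small symmetric perturbation so that all of $\cA_R$ is regular. By Lemma~\ref{compact}, this creates no balanced elements and does not change the count modulo $2$.
\end{proof}

\begin{prop}\label{odd}
The map $\Psi_\eps$ has odd degree.
\end{prop}

\begin{proof}
Join the families of Lemmas~\ref{thin} and~\ref{thick} by a generic path of symmetric families. Then $\cA=\bigcup_{r\in[\eps,R]}\cA_r$ is a $(2n+3)$-manifold with boundary $\cA_\eps\sqcup\cA_R$. Consider
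\[
\Phi=(F_0,F_1,E)\colon\cA\to\R^2\times Q.
\]
By Lemma~\ref{compact}, $\Phi$ is proper over $I\times I\times Q$. The preimage of this set avoids $\partial\cA$, which has no balanced elements. Moreover $\Phi$ intertwines the free involution of Lemma~\ref{free} with the involution $(c_0,c_1,q)\mapsto(c_1,c_0,q^{-1})$. The latter fixes $(c,c,\mathrm{id})$, for $c\in I$ and $\mathrm{id}\in T(x,x)$. By Lemma~\ref{parity}, $\Phi$ has even degree over $I\times I\times Q$.

Now choose a generic point $(c_0,c_1,q)\in I\times I\times Q^\circ$, and consider
\[
\{u\in\cA:F_0(u)\leq c_0,\ F_1(u)=c_1,\ E(u)=q\}.
\]
This is a $1$-manifold, and it is compact by Lemma~\ref{compact} because $q\in Q^\circ$. Its boundary is
\[
\Psi_\eps^{-1}(c_1,q)\ \sqcup\ \Psi_R^{-1}(c_1,q)\ \sqcup\ \Phi^{-1}(c_0,c_1,q).
\]
The second set has odd cardinality and the third has even cardinality, so the first has odd cardinality.
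\end{proof}

\begin{prop}\label{finite}
The group $G$ is finite and $\tL$ is a $\Z/2$-homology sphere.
\end{prop}

\begin{proof}
Choose a regular value $(c,x_0)\in I\times L$ of the map $u\mapsto(F_1(u),u(0,0))$ on $\cA_\eps$, and a point $g_0\in\rho^{-1}(x_0)$. Put
\[
C=\{u\in\cA_\eps:F_0(u)<1/8,\ F_1(u)=c,\ u(0,0)=x_0\},\qquad e(u)=E(u)(g_0).
\]
Then $C$ is an $(n+1)$-manifold without boundary. By Proposition~\ref{odd}, the map $e\colon C\to\Gamma$ is proper and of odd degree over $\Gamma\setminus\rho^{-1}(x_0)$.

Let $B\subset L$ be a contractible open set containing all points of $L$ at distance less than $\delta$ from $x_0$. For $j=1,2$ let $C_j\subset C$ be the open set where the cross-cut at $j/3$ is short. By Lemma~\ref{thin}(b), the sets $(\rho\circ e)^{-1}(B)$, $C_1$ and $C_2$ cover $C$.

Let $\gamma_j$ be the path in $\Sigma_\eps$ which runs along the boundary from $(0,0)$ to $(0,j/3)$, crosses to $(\eps,j/3)$, and runs back along the boundary to $(\eps,0)$. It is homotopic, with fixed endpoints, to the segment $t=0$. So $e$ is homotopic to the map $e_j$ given by transporting $g_0$ along $u\circ\gamma_j$.

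For $u\in C_j$ the path $u\circ\gamma_j$ lies in $U$. Its horizontal lift is a path in $\rho^{-1}(U)$ from $g_0$ to $e_j(u)$, depending continuously on $u$. Since $\rho^{-1}(U)$ retracts onto $\Gamma$, the map $e$ is null-homotopic on $C_j$. Now apply Lemma~\ref{category}.
\end{proof}

\subsection{The order of the fundamental group}\label{order}

We now know that $L$ is monotone, and we use the notation $k$ and $K$ of Section~\ref{bundle}.

\begin{prop}\label{unit}
Let $S=\Z/2$, or let $S=\Z$ and assume that $L$ is oriented and relatively spin. Then $k$ is even and $|K|k/2$ is a unit in $S$.
\end{prop}

\begin{proof}
Let $a$ range over the elements of $\frac1k\Z$ in $(1/3,2/3)$. Discs of area $a$ have Maslov index $\mu_a=2(n+1)a$, which is at least $3$ since $n\geq2$. The $J$-discs of area $a$ are simple by (F4), and they cannot split into two non-constant components. As $p\notin L$, we obtain closed manifolds
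\begin{align*}
P_a&=\{\text{$J$-discs $v$ of area $a$ with } v(1)=x\}/\operatorname{Aut}(D,1), &\dim P_a&=\mu_a-2,\\
Y_a&=\{\text{$J$-discs $u$ of area $a$ with } u(0)=p\}, &\dim Y_a&=\mu_a-n.
\end{align*}

Choose lifts $\tilde x,\tilde p\in S^{2n+1}$ of $x$ and $p$. The boundary circles of the discs in $P_a$ form a trivial bundle $P_a\times\partial D$. Define $\sigma_a\colon P_a\times\partial D\to\Gamma$ at $(v,\zeta)$ by transporting $\tilde x$ along the image under $v$ of the hyperbolic geodesic from $1$ to $\zeta$, with $\sigma_a(v,1)=\tilde x$. Define $\tau_a\colon Y_a\to\Gamma$ by transporting $\tilde p$ along $u|_{[0,1]}$. Let $s_a$ and $y_a$ be the classes in $H_*(\Gamma;S)$ represented by $\sigma_a$ and $\tau_a$. We claim that
\begin{equation}\label{count}
\sum_a\pm\, s_a\cdot y_{1-a}=1\quad\text{in }S.
\end{equation}
Here each term is understood to be split according to the components of $P_a$ and $Y_{1-a}$, and the signs may depend on the components.

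To prove this, form $\cN(p,x)$ using a generic family close to $J$. We take it so close that non-constant discs still have area greater than $1/3$, and that each $Y_a$ changes only by an isotopy. Consider a degenerating sequence in $\cN(p,x)$. If a sphere bubbles off, we are at one of the punctures of Lemma~\ref{lines}. Otherwise the principal component $u$ passes through $p\notin L$, so it is non-constant. There is then exactly one non-constant disc bubble $v$, of some area $a$, and $u\in Y_{1-a}$.

Since $\dim Y_{1-a}=n+2-\mu_a<n$, genericity ensures that $u(1)\neq x$. So the bubble is attached at $1$ and carries the boundary marked point. By (F3), the punctured surface $\cN(p,x)$ therefore acquires the boundary
\[
\bigsqcup_a\,\{(u,v,\zeta)\in Y_{1-a}\times P_a\times\partial D: u(1)=v(\zeta)\}.
\]
This is a closed $1$-manifold on which $\zeta\neq1$. The map $\theta$ extends continuously to it, as transport along $u|_{[0,1]}$ followed by transport along the geodesic in $v$ from $\zeta$ to $1$. This sends $\tilde p$ to $\tilde x$ exactly when $\tau_{1-a}(u)=\sigma_a(v,\zeta)$. So the left-hand side of \eqref{count} is the degree of $\theta$ on the boundary, and \eqref{count} follows from Lemma~\ref{lines}.

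It remains to examine the terms. Let $P$ be a component of $P_a$. Cutting $\partial D$ at $1$, we can lift $\sigma_a$ to a map $P\times[0,1]\to\tG$ which collapses each end to a point. As $\dim P\geq1$, this is a cycle. So the contribution of $P$ to $s_a$ comes from $H_{\mu_a-1}(\tG;S)$. If $a\neq1/2$, then $\mu_a-1$ is positive and different from $n$. By Proposition~\ref{finite} this group is then zero for $S=\Z/2$ and finite for $S=\Z$, and the corresponding terms of \eqref{count} vanish.

Hence there are non-zero terms with $a=1/2$. The manifold $Y_{1/2}$ has dimension $1$, so its components are orbits of the rotation action on $D$. On the orbit of $u$, the map $\tau_{1/2}$ traces out the boundary of a lift of $u$ to $S^{2n+1}$. By Stokes' theorem $\alpha$ integrates to $1/2$ over this loop. Lemma~\ref{divisibility} now shows that $k$ is even and that every term of \eqref{count} is a multiple of $|K|k/2$.
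\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition~\ref{finite}, $G$ is finite, $\tL$ is a $\Z/2$-homology sphere and $L$ is monotone. By Proposition~\ref{unit} with $S=\Z/2$, both $|K|$ and $k/2$ are odd integers. We show that both equal $1$.

If $n$ is even then $\chi(\tL)=2$. So $|G|=k|K|$ divides $2$, as required.

If $n$ is odd then $N_L=(n+1)/(k/2)$ is even. Every loop in $L$ bounds a disc in $X$, so $L$ is orientable. Since $|K|$ is odd and $n\geq3$, transfer gives $H^1(\tL/K)=H^2(\tL/K)=0$. The Wang sequence of the fibration $\Gamma\to\R/\Z$ then gives $H^2(\Gamma)=0$. By the Gysin sequence of $\Gamma\to L$, the group $H^2(L)$ is generated by the restriction of the hyperplane class, so $L$ is relatively spin. Proposition~\ref{unit} now applies with $S=\Z$, and gives $|K|k/2=1$.

In both cases $k=2$ and $K$ is trivial. By \eqref{numbers}, $\pi_1(L)\cong\Z/2$ and $N_L=n+1$. The hypotheses of \cite[Theorem 1]{KS} are thus satisfied, and that theorem shows that $\tL$ is homeomorphic to $S^n$.
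\end{proof}

\end{document}
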